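# Reducible fibers of polynomial compositions, by counting fixed subsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** König and Neftin determined, up to a finite set, the reducible fibers of a composition of indecomposable polynomials with nonsolvable monodromy. We give a short proof of their theorem. One Riemann–Hurwitz estimate replaces the structure theory of primitive groups, the classifications of low-genus covers and of Siegel functions, and all computer calculations. It also removes the degree restriction from the reduction to the first composition factor.

## 1. Results

Call a polynomial over a subfield $k\subseteq\mathbb C$ *good* if it is indecomposable of degree $d\ge5$ and is not $\mu_1\circ x^d\circ\mu_2$ or $\mu_1\circ T_d\circ\mu_2$ with linear $\mu_1,\mu_2\in\mathbb C[x]$. Here $T_d$ is the Chebyshev polynomial. Indecomposability does not depend on $k$ [FM]. Throughout,
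$$f=f_1\circ\cdots\circ f_r\qquad\text{with every }f_i\text{ good.}$$
Let $\operatorname{Red}_f(k)$ be the set of $a\in k$ such that $f(x)-a$ is reducible over $k$. Put $\operatorname{Red}_f(\mathbb Z)=\operatorname{Red}_f(\mathbb Q)\cap\mathbb Z$.

We prove the main theorem of [KN] and its companion.

**Theorem 1** ([KN, Theorem 1.1]). *Suppose that all $f_i\in\mathbb Q[x]$, and put $\ell=\deg f_1$.*

*(a) If $\ell>5$, then $\operatorname{Red}_f(\mathbb Z)$ is the union of $f_1(\mathbb Q)\cap\mathbb Z$ and a finite set.*

*(b) If $\ell>20$, then $\operatorname{Red}_f(\mathbb Q)$ is the union of $\operatorname{Red}_{f_1}(\mathbb Q)$ and a finite set.*

*(c) If $\ell>20$, then either $\operatorname{Red}_f(\mathbb Q)$ is the union of $f_1(\mathbb Q)$ and a finite set, or $f_1$ has monodromy group $A_\ell$ or $S_\ell$ and one of the following ramification types.*

| Type | Ramification over the finite critical values |
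|---|---|
| 1 | $[a,\ell-a],\ [1^{\ell-2},2]$, with $\gcd(a,\ell)=1$ |
| 2 | $[1^3,2^*],\ [1,2^*],\ [1^{\ell-2},2]$ |
| 3 | $[1^2,2^*],\ [1^2,2^*],\ [1^{\ell-2},2]$ |
| 4 | $[1^3,2^*],\ [2^*,3]$ |
| 5 | $[1^2,2^*],\ [1,2^*,3]$ |
| 6 | $[1,2^*],\ [1^2,2^*,3]$ |
| 7 | $[1^3,2^*],\ [1,2^*,4]$ |
| 8 | $[1^2,2^*],\ [1^2,2^*,4]$ |
| 9 | $[1,2^*],\ [1^3,2^*,4]$ |

Here $2^*$ stands for as many entries $2$ as are needed to make the sum $\ell$.

**Theorem 2** ([KN, Theorem 1.2]). *Let $\deg f_1>31$ and let $h\in\mathbb C[y]$ be nonconstant. Then $f(x)-h(y)$ is reducible over $\mathbb C$ if and only if $h=f_1\circ h_1$ for some $h_1\in\mathbb C[y]$.*

### Previous work

For $r=1$, Theorems 1(a) and 2 are due to Fried (see [DF] and the history in [BKN]). Theorem 1(c) for $r=1$ follows from Müller [M1] and Guralnick–Shareshian [GS].

For general $r$, König and Neftin decompose a hypothetical low-genus cover into indecomposable covers and control the primitive groups that occur. They use:

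- the Aschbacher–O'Nan–Scott theorem;
- the low-genus theorems of Guralnick–Thompson, Aschbacher, Guralnick–Neubauer and Shih, the last of which they must extend;
- Müller's classifications for polynomials [M1] and Siegel functions [M2];
- the memoir [GS], and several computer checks.

Behajaina, König and Neftin [BKN] have since simplified the reduction in [KN, §4]. They extended Theorem 2 to all polynomials, and Theorem 1(a) to polynomials with no indecomposable factor of degree $2$ or $4$. König [K] then completed the integral problem over $\mathbb Q$. These theorems allow solvable factors, which we do not treat. They concern genus-zero covers with at most two poles. Parts (b) and (c) involve all covers of genus at most one, and I know of no earlier proof of them that avoids the low-genus classification results.

### What is new

We never decompose the hypothetical cover. A factor of $f(x)-a$ is a subset of the roots, and we bound the genus of the curve attached to that subset directly (Proposition 6). This gives the following.

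**Theorem 3.** *With no further restriction on $\deg f_1$:*

*(a) If $k\subset\mathbb C$ is a finitely generated field and all $f_i\in k[x]$, then $\operatorname{Red}_f(k)$ is the union of $\operatorname{Red}_{f_1}(k)$ and a finite set.*

*(b) If $E/\mathbb C(t)$ is a finite extension of genus at most $1$, then $f(x)-t$ is reducible over $E$ if and only if $f_1(x)-t$ is.*

In [KN], part (a) is proved for $\deg f_1>20$, and noted for $\deg f_1>10$ when $k=\mathbb Q$. For $k=\mathbb Q$ we also obtain it without the classification of finite simple groups (Remark 7).

The whole reduction is in §3. The remaining sections treat the known case $r=1$, so that the proof does not depend on [GS] or [M2] either. No result of [KN], [KNR], [BKN] or [K] is used.

## 2. Tools

Write $\operatorname{Mon}(p)$ for the Galois group of $p(x)-t$ over $\mathbb C(t)$. Beyond textbook material we quote five results, all of which [KN] also uses.

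**(A) Burnside, Schur, Ritt** (see [M1]). If $p$ is good, then $\operatorname{Mon}(p)$ is primitive and has a nonabelian simple normal subgroup with trivial centralizer.

**(B) Ritt [R].** If $f=p\circ q$ with $p,q\in\mathbb C[x]$, then $q=\mu\circ f_{i+1}\circ\cdots\circ f_r$ for some $0\le i\le r$ and some linear $\mu$. This is Ritt's decomposition theorem when no factor is linearly related to a power or a Chebyshev polynomial.

**(C) Faltings [F], Siegel [S].** Let $Y$ be a smooth projective geometrically irreducible curve over a finitely generated field $k\subset\mathbb C$. If $g(Y)\ge2$, then $Y(k)$ is finite. If $k=\mathbb Q$ and $t\in\mathbb Q(Y)$ has at least three distinct poles over $\mathbb C$, then $t(Y(\mathbb Q))\cap\mathbb Z$ is finite.

**(D) Schreier's conjecture.** The outer automorphism group of a finite simple group is solvable.

**(E) Feit, Müller [M1].** Let $p$ be good of degree $n$, and suppose $\operatorname{Mon}(p)\not\supseteq A_n$. Then $n\le31$. If moreover $p\in\mathbb Q[x]$, then $\operatorname{Mon}(p)$ is one of the $3$-transitive groups $\mathrm{PGL}_2(5)$, $\mathrm{P\Gamma L}_2(8)$, $\mathrm{P\Gamma L}_2(9)$, with $n=6,9,10$ respectively.

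Statements (D) and (E) are consequences of the classification of finite simple groups. We use (E) only for $r=1$.

### The curve attached to a subset

Let $n=\deg f$, let $R$ be the set of roots of $f(x)-t$, and let $G=\operatorname{Mon}(f)\le\operatorname{Sym}(R)$. The group $G$ is generated by branch cycles $\gamma_1,\dots,\gamma_s$, one for each finite critical value. The branch cycle $\sigma=(\gamma_1\cdots\gamma_s)^{-1}$ at infinity is an $n$-cycle.

The *index* of a permutation is its degree minus its number of cycles, where fixed points count as cycles. We have $\sum_\nu\operatorname{ind}\gamma_\nu=n-1$. Also:

$(*)$ *If $r=1$, the cycle lengths of each $\gamma_\nu$ have greatest common divisor $1$.*

Indeed, otherwise $f$ would be a constant plus a proper power of a polynomial, and so would not be good.

For $S\subseteq R$, let $G_S$ be its setwise stabilizer and $O=G\cdot S$ its orbit among the subsets of $R$. Let $X_S$ be the curve with function field $\mathbb C(R)^{G_S}$. The cover $t:X_S\to\mathbb P^1$ corresponds to the action of $G$ on $O$. Put
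$$u(\gamma)=\frac{\#\{\text{cycles of }\gamma\text{ on }O\}}{|O|}.$$
The Riemann–Hurwitz formula reads
$$\frac{2g(X_S)-2}{|O|}=\sum_{\nu=1}^s\bigl(1-u(\gamma_\nu)\bigr)-1-u(\sigma).\tag{1}$$
Since $\sigma$ has order $n$, the function $t$ has at least $|O|/n$ distinct poles on $X_S$.

### Specialization

Suppose all $f_i\in k[x]$ with $k$ finitely generated, and put $A=\operatorname{Gal}(k(R)/k(t))$, so that $G\trianglelefteq A$. For a noncritical value $a\in k$, choose a place of $k(R)$ above $t=a$, with decomposition group $D_a\le A$. Reduction at this place identifies $R$ with the roots of $f(x)-a$, and $D_a$ with its Galois group over $k$. The following lemma is standard.

**Lemma 4.** *For all but finitely many $a\in k$, every $D_a$-invariant $S\subseteq R$ satisfies $g(X_S)\le1$. If $k=\mathbb Q$, then for all but finitely many $a\in\mathbb Z$, every such $S$ satisfies $|G\cdot S|\le2n$.*

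*Proof.* If $D_a\le A_S$, then $k(R)^{A_S}$ has a place with residue field $k$ above $t=a$. It is therefore the function field of a geometrically irreducible curve $Y_S$ over $k$, and $a\in t(Y_S(k))$. Since $G\cap A_S=G_S$, this curve becomes $X_S$ over $\mathbb C$. Apply (C) to each of the finitely many $S$. ∎

## 3. Reduction to the first factor

Assume $r\ge2$. Let $\mathcal P_i$ be the partition of $R$ into fibers of $f_{i+1}\circ\cdots\circ f_r$. By (B) and Lüroth's theorem, the only $G$-invariant partitions of $R$ are
$$\mathcal P_0=\{R\},\quad\mathcal P_1,\quad\dots,\quad\mathcal P_r=\{\text{singletons}\}.$$
The group $G$ acts on $\mathcal P_i$ as $\operatorname{Mon}(f_1\circ\cdots\circ f_i)$, which is nonsolvable for $i\ge1$.

We reserve the word *block* for a member of $\mathcal P_{r-1}$. A block has size $d=\deg f_r$, and its stabilizer acts on it as $\operatorname{Mon}(f_r)$.

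The ideas in the next lemma come from [KN, §3] and [KNR], where more is proved. We need only this easy form.

**Lemma 5.** *For some $1\le i\le r-1$, writing $\mathcal P_i=\{\Delta_1,\dots,\Delta_m\}$, the group $G$ contains a product $N=N_1\times\cdots\times N_m$ of nonabelian simple groups such that $N_j$ is trivial outside $\Delta_j$ and acts transitively on each block inside $\Delta_j$.*

*Proof.* The kernel of the action of $G$ on the set of blocks contains $\sigma^{n/d}\ne1$. Choose a minimal normal subgroup $N$ of $G$ inside this kernel, and write it as a product $N_1\times\cdots\times N_m$ of isomorphic simple groups.

Fix a block $B$. Let $H\cong\operatorname{Mon}(f_r)$ be the group induced on $B$, and let $L\trianglelefteq H$ be the simple subgroup given by (A). It is transitive because $H$ is primitive. Since $C_H(L)=1$, every nontrivial subgroup of $H$ normalized by $L$ contains $L$.

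As $G$ is transitive on blocks, $N$ acts nontrivially on $B$, so its image in $H$ contains $L$. Hence the image of each $N_j$ is trivial or contains $L$. The $N_j$ commute with one another, so exactly one of them acts nontrivially on $B$. That factor is nonabelian and transitive on $B$.

Thus the supports $\Delta_j$ of the $N_j$ partition $R$ into unions of blocks. Since $G$ permutes the $N_j$, this partition is some $\mathcal P_i$ with $i\le r-1$. It remains to exclude $i=0$.

An element of $C=C_G(N)$ that stabilizes $B$ centralizes $L$, so it fixes $B$ pointwise. Therefore each $C$-orbit meets each block at most once. The $C$-orbits form a $G$-invariant partition, which must be $\mathcal P_r$. So $C=1$.

If $i=0$, then $N$ is simple, and $G/N$ embeds in $\operatorname{Out}(N)$, which is solvable by (D). This is impossible, because $G/N$ maps onto $\operatorname{Mon}(f_1)$. ∎

The next estimate is the main step. The method of bounding a genus by fixed-point ratios is that of [GT] and [GN].

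**Proposition 6.** *If $S\subset R$ meets every block in a nonempty proper subset, then $g(X_S)\ge2$.*

*Proof.* Take $\Delta_1,\dots,\Delta_m$ and $N$ from Lemma 5, and note that $m\ge\deg f_1\ge5$. For $\gamma\in G$, let $\bar\gamma\in S_m$ be the induced permutation of the $\Delta_j$.

*Fixed subsets.* Every $S'\in O=G\cdot S$ satisfies the hypothesis. Its $N$-orbit is the Cartesian product of the $N_j$-orbits of the pieces $S'\cap\Delta_j$. No piece is $N_j$-invariant. So each factor of this product has at least $5$ elements, because $S_4$ is solvable.

A subset fixed by $\gamma$ is determined by its pieces in one $\Delta_j$ from each cycle of $\bar\gamma$. Counting in each $N$-orbit separately gives
$$\#\{S'\in O:\gamma S'=S'\}\le5^{-\operatorname{ind}\bar\gamma}\,|O|.\tag{2}$$
By the orbit-counting lemma, $u(\gamma)$ is therefore at most the average of $5^{-\operatorname{ind}\pi}$ over $\pi\in\langle\bar\gamma\rangle$.

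Every permutation other than the identity or a transposition has index at least $2$. A cyclic group contains at most one transposition, and none if its order is $3$ or $4$, since a transposition is not a square. We obtain:

| $\bar\gamma$ | $u(\gamma)$ is at most | $1-u(\gamma)$ is at least |
|---|---|---|
| transposition | $\frac12(1+\frac15)$ | $10/25$ |
| other involution | $\frac12(1+\frac1{25})$ | $12/25$ |
| order $3$ | $\frac13(1+\frac2{25})$ | $16/25$ |
| order $4$ | $\frac14(1+\frac3{25})$ | $18/25$ |
| order $e\ge5$ | $\frac1e(1+\frac15+\frac{e-2}{25})$ | $18/25$ |

*The finite branch points.* We claim that
$$\sum_\nu\bigl(1-u(\gamma_\nu)\bigr)\ge\frac{28}{25}.\tag{3}$$
This is clear if at least three $\bar\gamma_\nu$ are nontrivial. Otherwise, since they generate a nonsolvable group, exactly two are nontrivial, and these are not both involutions.

If neither is a transposition, the sum is at least $(12+16)/25$.

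If one is a transposition, the other has exactly two cycles, since their product is an $m$-cycle. As $m\ge5$, it has order at least $4$ or type $[3,3]$. The latter would force $m=6$, hence $i=1$, contradicting $(*)$ for $f_1$. So the sum is at least $(10+18)/25$. This proves (3).

*Infinity.* The cycles of $\sigma^m$ on $R$ are the sets $\Delta_j$. So $\sigma^m$ fixes no member of $O$, and $u(\sigma^m)\le1/2$. Every $\gamma\in\langle\sigma\rangle\setminus\langle\sigma^m\rangle$ moves all the $\Delta_j$, so $\operatorname{ind}\bar\gamma\ge\lceil m/2\rceil\ge3$. By orbit counting and (2),
$$u(\sigma)\le\frac{u(\sigma^m)}{m}+\frac1{125}\le\frac1{10}+\frac1{125}<\frac3{25}.$$
Together with (3), this makes the right side of (1) positive. ∎

**Proof of Theorem 3.** Put $F=f_1\circ\cdots\circ f_{r-1}$. By induction on $r$, it suffices to prove both statements with $F$ in place of $f_1$. A factorization of $F(x)-a$ or $F(x)-t$ gives one for $f$, by substituting $f_r(x)$ for $x$.

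For the converse in (a), discard the finitely many exceptional values of Lemma 4, suppose $F(x)-a$ is irreducible, and put $D=D_a$. In (b), suppose $F(x)-t$ is irreducible over $E$, and put $D=\operatorname{Gal}(E(R)/E)\le G$.

In both cases every $D$-invariant $S\subseteq R$ has $g(X_S)\le1$. In (b) this holds because $\mathbb C(R)^{G_S}\subseteq E$.

The blocks correspond to the roots of $F(x)-a$, respectively $F(x)-t$, so $D$ is transitive on the set of blocks. Hence a $D$-orbit $S\subseteq R$ meets all blocks in the same positive number of points. Proposition 6 forces $S=R$. So $D$ is transitive, which is the required irreducibility. ∎

In particular, Theorem 1(b) is proved.

**Remark 7.** For $k=\mathbb Q$, the single use of (D) can be replaced by Fried's branch cycle argument. Suppose that $N$ in Lemma 5 is simple. Since $C_G(N)=1$, it is the only minimal normal subgroup of $G$, so $N\trianglelefteq A$. The normal subgroups $C_A(N)$ and $G$ intersect trivially, so $C_A(N)$ centralizes the $n$-cycle $\sigma$. Hence $C_A(N)\le\langle\sigma\rangle\le G$, and $C_A(N)=1$.

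Let $c$ be the leading coefficient of $f$, let $t=cz^n$, and let $\zeta$ be a primitive $n$-th root of unity. The roots of $f(x)-t$ are $\psi(\zeta^jz)$, $j\in\mathbb Z/n$, for a series $\psi\in\mathbb Q((1/z))$. In this labeling $G$ contains $j\mapsto j+1$, and $A$ contains $j\mapsto vj$ for every unit $v$ modulo $n$.

Since $n/d>2$, there is a unit $v\ne1$ with $v\equiv1\pmod d$. It fixes the block $B=(n/d)\mathbb Z/n\mathbb Z$ pointwise. As it normalizes $N$, which acts faithfully on $B$, it centralizes $N$. This contradicts $C_A(N)=1$.

## 4. The indecomposable case

By Theorem 3, we may assume $r=1$ in Theorems 1 and 2. For Theorem 2, take $E=\mathbb C(y)$ with $t=h(y)$ and use Gauss's lemma. So from now on $f$ is good, of degree $n$.

If $a\in\operatorname{Red}_f(\mathbb Q)\setminus f(\mathbb Q)$ is noncritical, then $D_a$ preserves a set $S$ of size $j$ with $2\le j\le n/2$.

**Proof of Theorem 1(a).** By Lemma 4, it suffices to show that $|O|>2n$ for the orbit $O$ of any such $S$. Apply (E). If $G\supseteq A_n$ or $j\le3$, then $|O|=\binom nj\ge\binom n2>2n$.

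Otherwise $(n,j)$ is $(9,4)$, $(10,4)$ or $(10,5)$. By $3$-transitivity and double counting, $\binom ni$ divides $|O|\binom ji$ for $i=2,3$. So $|O|$ is divisible by $21$, $30$ or $36$ respectively, and again exceeds $2n$. ∎

**Proof of Theorem 2.** If $h=f\circ h_1$, then $x-h_1(y)$ is a proper factor of $f(x)-h(y)$.

Conversely, let $S$ be the set of roots of a factor of degree $j$, with $1\le j\le n/2$. Then $\mathbb C(R)^{G_S}\subseteq\mathbb C(y)$, so $t$ has only one pole on $X_S$. By (E) we have $G\supseteq A_n$, so $\binom nj=|O|\le n$ and $j=1$. Thus $h=f\circ h_1$ with $h_1\in\mathbb C(y)$. This $h_1$ has no finite poles, so it is a polynomial. ∎

**Proof of Theorem 1(c).** By (E), $G\supseteq A_n$. So $X_S$ depends only on $j=|S|$; call its genus $g_j$. If $\operatorname{Red}_f(\mathbb Q)\setminus f(\mathbb Q)$ is infinite, Lemma 4 gives $g_j\le1$ for some $2\le j\le n/2$.

We compare genera as in [GS]. Let $V$ be the space of holomorphic differentials on the curve with function field $\mathbb C(R)$, and let $W_j$ be the permutation module on $j$-subsets of $R$. Then
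$$g_j=\dim V^{G_S}=\dim\operatorname{Hom}_G(W_j,V).$$
By Young's rule, $W_2$ is a direct summand of $W_j$. Hence $g_2\le g_j\le1$, and Lemma 8 below completes the proof. ∎

## 5. The nine ramification types

The list comes from [GS]. We derive it by hand.

**Lemma 8.** *If $f$ is good of degree $n>20$, with $G\supseteq A_n$ and $g_2\le1$, then $f$ has one of the types 1–9.*

*Proof.* For a permutation $\gamma$ of $R$ with cycle lengths $e_1,\dots,e_c$, define its *weight*
$$w(\gamma)=\sum_{a,b}\bigl(e_a-\gcd(e_a,e_b)\bigr)-\#\{a:e_a\text{ is even}\}.$$
On $2$-subsets, $\gamma$ has $\sum_{a<b}\gcd(e_a,e_b)+\sum_a\lfloor e_a/2\rfloor$ cycles. Its index there is thus $\frac12\bigl((n-1)\operatorname{ind}\gamma+w(\gamma)\bigr)$.

Put $\varepsilon=1$ for even $n$ and $\varepsilon=0$ for odd $n$, so that $w(\sigma)=-\varepsilon$. Riemann–Hurwitz gives
$$\sum_\nu w(\gamma_\nu)=4(g_2-1)+2n-2+\varepsilon\le2n-2+\varepsilon.\tag{4}$$

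*Step 1: two lower bounds.* Let $\gamma$ be one of the $\gamma_\nu$. By $(*)$, it has a cycle of odd length. Call a cycle *long* if its length is at least $3$. Suppose $\gamma$ has index $\tau$, with $\varphi$ fixed points, $\beta$ cycles of length $2$, and $\omega$ long cycles of odd length. Let $\eta$ be the sum of $e_a-2$ over the long cycles. Then
$$\varphi=n-2\tau+\eta,\qquad\beta\ge\tau-2\eta.$$

In the double sum defining $w$, the terms with $e_b=1$ contribute $\varphi\tau$. The pairs formed by a $2$-cycle and a long cycle, in both orders, contribute $\beta(\eta+2\omega)$. At most $\tau-\eta$ cycles have even length. Hence
$$w(\gamma)\ge(\varphi-1)\tau+\eta+\beta(\eta+2\omega).\tag{5}$$

The type $[1,2^*]$ has weight $0$. We claim that
$$w(\gamma)\ge(n-3)/2\quad\text{if }\gamma\text{ has any other type.}\tag{6}$$
If $\varphi\ge2$, then (5) gives $w\ge(\varphi-1)(n-\varphi)/2\ge(n-2)/2$.

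If $\varphi\le1$, the long cycles have total length $\Lambda\ge3$. Let $w_a$ be $\sum_b(e_a-\gcd(e_a,e_b))$, diminished by $1$ if $e_a$ is even, so that $w=\sum_a w_a$. A cycle $b$ of odd length pays for the subtracted $1$. So all $w_a\ge0$, and $w_a\ge\beta e_a/2$ for every long cycle $a$.

For long $a$ we also have $w_a\ge e_a/2$. Indeed, the sum over $b$ exceeds $e_a/2$, since otherwise all lengths would be multiples of $e_a$ or of the integer $e_a/2>1$, contrary to $(*)$. Therefore
$$2w\ge\max(\beta,1)\Lambda\ge\Lambda+2\beta-2\ge n-3,$$
which proves (6).

*Step 2: small indices.* A transposition has weight $n-3$. If $2\le\tau\le(n-5)/2$, then (5) gives $w\ge(n-2\tau-1)\tau\ge2n-10$.

Suppose the $\gamma_\nu$ include an element with index in this range, or two transpositions. By (4), the remaining ones have total weight at most $8+\varepsilon<(n-3)/2$. By (6), they all have type $[1,2^*]$, and so have index $(n-1)/2$. Then the indices cannot sum to $n-1$, a contradiction.

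So there are $\delta\le1$ transpositions, and every other $\gamma_\nu$ has index at least $M=\lceil n/2\rceil-2$. Note that
$$M\ge9,\qquad n\le2M+4.$$
In particular, at most two $\gamma_\nu$ are not transpositions. If there is only one, then $\delta=1$ because $G$ is not cyclic. That element then has index $n-2$, and $(*)$ gives type 1.

*Step 3: two non-transpositions $\gamma_1,\gamma_2$.* Use subscripts for their invariants, and now write $\eta=\eta_1+\eta_2$ and $\omega=\omega_1+\omega_2$. From $\tau_1+\tau_2=n-1-\delta$ we get
$$\varphi_1+\varphi_2=2+2\delta+\eta.\tag{7}$$
By (5) and the nonnegativity of weights, $w(\gamma_\nu)\ge(\varphi_\nu-1)M$ for $\nu=1,2$.

If $\delta=1$, then (4) gives $(2+\eta)M\le n+2\le2M+6$, so $\eta=0$. By (7) and $(*)$ we obtain types 2 and 3.

If $\delta=0$, then (4) gives $\eta M\le2n-1\le4M+7$, so $\eta\le4$. Substitute $\beta_\nu\ge\tau_\nu-2\eta$ in (5). The resulting coefficient of $\tau_\nu$ is $\varphi_\nu-1+\eta_\nu+2\omega_\nu$, which is nonnegative because $\gamma_\nu$ has a cycle of odd length. We may therefore replace $\tau_\nu$ by $M$. Summing and using (7), we find
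$$\eta(M+1)+(M-2\eta)(\eta+2\omega)\le4M+7.$$
If $\eta=4$, or $\eta=3$ (so that $\omega\ge1$), or $\eta=\omega=2$, the left side is at least $8M-28$. This is impossible for $M\ge9$. Also $\eta\ne0$, since $G$ is not generated by two involutions.

So $\gamma_1$ and $\gamma_2$ together have exactly one long cycle, of length $3$ or $4$. By (7) they have, respectively, $3$ or $4$ fixed points in total. Distributing these subject to $(*)$ gives types 4–6 and 7–9. ∎
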